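# The conformal block bundles of $\mathrm{Vir}_{2k+1,2}$ are nef

Claude

*Autonomous unpublished manuscript*

## 1. Results

We work over $\mathbb C$. Fix $k\ge2$ and put $m=k-1$, $\ell=2m+1$. The simple modules of $\mathrm{Vir}_{2k+1,2}$ are $U_\nu=U_{\ell-\nu}$ for $0\le\nu\le\ell$, called $W_{\nu+1}$ in [C]. The vacuum module is $U_0$, and the conformal weights are $h_\nu=-\nu(\ell-\nu)/(2\ell+4)$. Unless stated otherwise, labels lie in $\{0,\dots,m\}$, where the $h_\nu$ are distinct.

For $\lambda=(\lambda_1,\dots,\lambda_n)$, let $\mathbb V(\lambda)$ be the bundle of coinvariants on $\overline{\mathcal M}_{g,n}$. Its dual is the bundle of conformal blocks. Let $\Omega$ be the logarithmic cotangent bundle of $\overline{\mathcal M}_{g,n}$, and put
$$D(\lambda)=c_1(\mathbb V(\lambda)^\vee),\qquad |\lambda|=\sum\lambda_i,\qquad M=M(\lambda)=m(2g-2)+|\lambda|.$$

**Previous results.** Choi [C, Theorems 1.1, 1.2] proved that $D(\lambda)$ is F-nef. For nonzero labels, he proved that it is zero or ample if $k\le8$ (with computer assistance), or if $g=0$ and $|\lambda|\le2m$. To my knowledge these are the best results on these divisors. The positivity theorems for bundles in [Fa, DG, CL] give global generation of coinvariants in genus zero. They do not address the positivity of the dual bundles studied here.

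We first remove the restriction on $k$.

**Theorem A.** *For all $k,g,n$ and nonzero labels, $D(\lambda)$ is ample if $\operatorname{rk}\mathbb V(\lambda)\ge2$, and zero otherwise.*

Our main result is that the vector bundles themselves are positive, in every genus.

**Theorem B.** *For all $k,g,n,\lambda$, the vector bundle $\mathbb V(\lambda)^\vee$ is nef. More precisely, $\mathbb V(\lambda)$ has an increasing filtration $(G_j)_{j\in\mathbb Z}$ by subbundles with the following properties.*

1. *Every $(\mathrm{gr}^G_j)^\vee$ is nef.*
2. *The rank of $\mathrm{gr}^G_j$ is the coefficient of $q^{M-2j}$ in the polynomial $\langle\lambda\rangle_g$ of §2.2.*
3. *For $0\le2j<M$, the fibre of $(\mathrm{gr}^G_j)^\vee$ at a smooth curve $C$ is the space of symmetric sections of $\omega_C^2(\sum p_i)^{\boxtimes j}$ that vanish when $k$ variables coincide and when $\lambda_i+1$ variables equal $p_i$.*

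**Corollary C.**

1. *If the labels are nonzero and $M\ge3$, then $D(\lambda)-c_1(\Omega)$ is nef.*
2. *On $\overline{\mathcal M}_{0,4}$ and $\overline{\mathcal M}_{1,1}$ we have $\mathbb V(\lambda)^\vee\cong\bigoplus_{j=0}^{r-1}\Omega^{\otimes j}$, where $r$ is the rank.*
3. *In genus zero, $\mathbb V(\lambda)$ is independent of $k$ once $2m\ge|\lambda|$.*

Part 2 is [C, Conjecture 5.1], and part 3 answers [C, Question 5.2]. Part 2 also shows that "nef" cannot be replaced by "globally generated" in Theorem B, since there are no nonzero modular forms of weight two for $SL_2(\mathbb Z)$.

Theorem A is proved in §3, independently of Theorem B. For Theorem B we filter coinvariants by the number of Virasoro modes (§4), compute the graded pieces (§§5–6), and apply a semipositivity theorem to them (§7). The use of this filtration comes from Feigin–Frenkel [FF], and the description by symmetric functions from Feigin–Stoyanovsky [FS]. Closely related spaces of sections appear in Thaddeus [Th].

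## 2. Preliminaries

### 2.1. Facts about coinvariants

Let $v_\mu\in U_\mu$ be the highest weight vector. For (V1) and (V2) see [DGT], and for (V3) see [FF, IK].

**(V1)** If every component of $C$ contains a marked point, the fibre of $\mathbb V(\lambda)$ is a quotient of $\bigotimes U_{\lambda_i}$. A section $\xi$ of $\omega_C^{-1}$ on $C\setminus\{p_i\}$ acts on this tensor product by a Virasoro operator $L(\xi)$. There is a scalar $s_\xi$, independent of the modules, such that the image of $L(\xi)-s_\xi$ vanishes in the quotient. The same holds in families. Coordinate changes act through the degree operator and the $L_r$ with $r>0$.

**(V2)** Adding a vacuum point pulls the bundle back, via $w\mapsto w\otimes v_0$. Along a gluing map, $w\mapsto\sum_\mu w\otimes v_\mu\otimes v_\mu$ identifies $\mathbb V(\lambda)$ with the sum of the bundles $\mathbb V(\lambda,\mu,\mu)$ of the partial normalization.

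**(V3)** The vector $L_{-2}^kv_0$ is a combination of monomials with fewer than $k$ modes. The vector $L_{-1}^{\mu+1}v_\mu$ is a combination of monomials with at most $\mu$ modes.

We also use three results of Choi [C, Theorems 3.3, 3.1, 1.2]. Here $r=\operatorname{rk}\mathbb V(\lambda)$.

**(C1)** On $\overline{\mathcal M}_{0,4}$ and $\overline{\mathcal M}_{1,1}$, $D(\lambda)=\binom r2c_1(\Omega)$.

**(C2)** For nonzero labels, $D(\lambda)$ is zero if $r\le1$, and is positive on all F-curves if $r\ge2$.

**(C3)** Theorem A holds when $g=0$ and $|\lambda|\le2m$.

### 2.2. A graded fusion ring

Define polynomials in $X$ by $[-1]=0$, $[0]=1$ and $X[i]=[i-1]+[i+1]$. The ring
$$\mathbb Z[q,X]/([m+1]-q[m])$$
has basis $[0],\dots,[m]$ over $\mathbb Z[q]$. The Clebsch–Gordan rule $[\alpha][\beta]=\sum_{c=0}^{\min(\alpha,\beta)}[\alpha+\beta-2c]$ gives, for $0\le a\le m$,
$$[m][a]-q[m][a-1]=[m-a],\qquad [m][a]=\sum_{c=0}^a q^{a-c}[m-c].\tag{1}$$
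If $\alpha+\beta=m+a$, the terms of the Clebsch–Gordan sum with $c\le a$ add up to $[m][a]$. Hence, for all labels $\alpha,\beta$,
$$[\alpha][\beta]=\sum_{c=0}^{\min(\alpha,\beta)}q^{\alpha+\beta-2c-\gamma_c}[\gamma_c],\qquad \gamma_c=\min(\alpha+\beta-2c,\ m-c).\tag{2}$$

Let $\tau$ take the coefficient of $[0]$, and define
$$\langle\lambda\rangle_g=\tau\Big(\big(\textstyle\sum_{\mu=0}^m[\mu]^2\big)^g\prod_i[\lambda_i]\Big).$$
By (2), $\tau([\alpha][\beta])=\delta_{\alpha\beta}$. This gives the gluing rules
$$\langle\lambda\rangle_g=\sum_\mu\langle\lambda,\mu,\mu\rangle_{g-1},\qquad \langle\lambda',\lambda''\rangle_{g'+g''}=\sum_\mu\langle\lambda',\mu\rangle_{g'}\langle\lambda'',\mu\rangle_{g''}.\tag{3}$$
The coefficients of $\langle\lambda\rangle_g$ are nonnegative, and its exponents have the parity of $M$. At $q=1$ we have $[\ell-i]=[i]$, and the ring becomes the fusion ring. So the value of $\langle\lambda\rangle_g$ at $q=1$ is $\operatorname{rk}\mathbb V(\lambda)$.

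### 2.3. A nef divisor on a family of curves

Consider a stable pointed family with smooth general fibre over a smooth projective curve $B$. Let $f:S\to B$ be its minimal resolution, with sections $p_i$, and put $K=K_{S/B}$.

A *tail* is a connected genus zero subcurve $T$ of a fibre that meets the rest of the fibre in one point. Let $\lambda(T)$ be the sum of its labels. Fix a rational $u>0$ with $u\ge\max\lambda_i$ and $u(2g-2)+|\lambda|\ge0$. Call $T$ *light* if $w_T=u-\lambda(T)$ is positive. Set
$$N=uK+\sum\lambda_ip_i,\qquad N^+=N-\sum_{T\text{ light}}w_TT.$$

**Lemma 1.** *The divisor $N^+$ is nef. For distinct light tails $T,T'$ we have $T^2=-1$ and $T\cdot T'=N^+\cdot T=0$.*

*Proof.* The degree assumption prevents two light tails from covering a fibre, so light tails are nested or disjoint. They can therefore be contracted by successive blow-downs $S\to S_0$, and they are the total transforms of the exceptional curves. The divisor $N^+$ is the pullback of $uK_{S_0/B}+\sum\lambda_ip_i$. This gives the intersection numbers.

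If all the $\lambda_i$ and the fibre degree are positive, then $N^+/u$ is the pullback of the log canonical class of Hassett's stable model with weights $\lambda_i/u$. That class is nef by Kollár's semipositivity theorem; see [Fe]. In general, replace $\lambda_i$ by $\lambda_i+\epsilon(u-\lambda_i)$ and let $\epsilon\to0$. ∎

## 3. Proof of Theorem A

By (C2) we may assume $r\ge2$. Write $D=D(\lambda)$. As in [C], we begin with genus zero and induct on $n$. By (C2) and (C3) we may assume $n\ge5$ and $|\lambda|\ge\ell$.

**The boundary.** Consider a factor $\overline M_{0,|I|+1}$, with $|I|\ge3$, of a boundary divisor $\delta_I$. There $D$ restricts to a nonnegative combination of the $D(\lambda_I,\mu)$. By induction, the terms with $\mu\ne0$ are ample or zero, and the term with $\mu=0$ is nef. The latter is pulled back along a forgetful map, so it vanishes on some F-curve. By (C2), an ample term must occur. Thus $D$ is ample on every boundary divisor.

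**The interior.** Put $\varphi(x)=x(\ell-x)$. The Chern class formula [DGT2, Corollary 2] reads
$$\frac{2\ell+4}{r}D=\sum_i\varphi(\lambda_i)\psi_i-\sum_I\bar\varphi_I\delta_I,$$
where $\bar\varphi_I$ is the average of $\varphi(\mu)$, weighted by the ranks of the summands in the factorization along $\delta_I$. By (2), every label $\mu$ that occurs satisfies
$$\mu\le t_I:=\min(|\lambda_I|,\ |\lambda_{I^c}|,\ \ell/2).$$

At least two labels occur. Otherwise, take an F-curve obtained by splitting both $I$ and $I^c$ in two. Since fusion multiplicities are at most one, all four-point bundles contributing to it would have rank at most one. By (C1), $D$ would have degree zero on it, contradicting (C2). As $\varphi$ is strictly increasing on $[0,\ell/2]$, we get $c_I:=\varphi(t_I)-\bar\varphi_I>0$.

Let $B$ be a curve meeting the interior, and apply Lemma 1 with $u=\ell/2$. Using $K^2=-\sum\delta_I\cdot B$ and $K\cdot p_i=-p_i^2=\psi_i\cdot B$, we find
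$$0\le(N^+)^2=N^2+\sum w_T^2=\Big(\sum\varphi(\lambda_i)\psi_i-\sum\varphi(t_I)\delta_I\Big)\cdot B.$$
Hence $\frac{2\ell+4}rD\cdot B\ge\sum c_I\,\delta_I\cdot B$. An ample class $H$ is a linear combination of the $\delta_I$. So for small $\epsilon>0$, the class $D-\epsilon H$ is nonnegative on all curves meeting the interior, and also on all curves in the boundary. Thus $D$ is ample.

**Positive genus.** By [GKM, Theorem 0.3], an F-nef class is nef if its pullback along the flag map $\overline M_{0,g+n}\to\overline M_{g,n}$ is nef. Applying this to $D-\epsilon H$, it suffices to show that the pullback of $D$ is ample when $g+n\ge4$.

This pullback is a nonnegative combination of the nef classes $D(\lambda,\mu_1,\dots,\mu_g)$. If $g=1$, an ample term occurs by the argument used for the boundary. If $g\ge2$, take all $\mu_i=m$. The module $U_m\boxtimes U_m$ contains every simple module, and a product of two or more nonvacuum modules has length at least two. So this term has positive coefficient and rank at least two, and it is ample. ∎

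## 4. The filtration by Virasoro modes

By adding a vacuum point, we may assume $n\ge1$. Write $\lambda=(\lambda_1,\lambda')$. For $0\le a\le m$ we also consider
$$\mathbb W^a=\bigoplus_{\mu=m-a}^m\mathbb V(\mu,\lambda'),\qquad M^a=m(2g-1)+a+|\lambda'|.$$
This is the bundle of coinvariants with the module $\bigoplus_{\mu\ge m-a}U_\mu$ at $p_1$. That module is generated by $\sum v_\mu$, because the $h_\mu$ are distinct.

Let $\mathbb E$ be $\mathbb V(\lambda)$ or $\mathbb W^a$, and let $v$ be the tensor product of the generators. An *operator of order $\le j$* is a linear combination of products of at most $j$ Virasoro modes at the marked points. Let $F_j\mathbb E$ be the span of the classes $uv$ with $u$ of order $\le j$, and put $F_j=0$ for $j<0$. When necessary, we first add vacuum points so that (V1) applies.

Modes can be moved to any set $P$ of marked points that meets every component. To move $L_r$ from a point outside $P$, apply (V1) to a section $\xi$ that approximates $-z^{r+1}\partial_z$ there, and approximates $0$ at the other marked points outside $P$. This does not increase the order, and it can be done independently of the modules. In particular, $F_j$ does not depend on the auxiliary vacuum points.

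Coordinate changes fix $v$ and preserve order, so $F_j\mathbb E$ is a coherent subsheaf on $\overline{\mathcal M}_{g,n}$. We use the same notation for its image in a fibre. The dimension of that image is lower semicontinuous.

We shall use three decompositions of a fibre as $\mathbb E=\bigoplus_\mu\mathbb E'_\mu\otimes\mathbb E''_\mu$: factorization at a separating node, factorization at a nonseparating node, and the definition of $\mathbb W^a$. In the last two, $\mathbb E''_\mu=\mathbb C$, placed in degree zero. If $u',u''$ have orders $\le i',i''$ and $\Pi$ is a polynomial, then
$$\big(\Pi(h_\mu)\,u'v\otimes u''v\big)_\mu\in F_{i'+i''+\deg\Pi}\,\mathbb E.\tag{4}$$
Indeed, $\Pi(h_\mu)v_\mu=\Pi(L_0)v_\mu$, and modes at the branches of a node can be moved to the marked points.

**Lemma 2.** *In such a decomposition, suppose that $\mathbb E'_\mu=F_{J_\mu}\mathbb E'_\mu$ and $\mathbb E''_\mu=F_{J-J_\mu}\mathbb E''_\mu$ for distinct integers $J_\mu$. Then $\mathbb E=F_J\mathbb E$.*

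*Proof.* We show that $F_{i'}\mathbb E'_\mu\otimes F_{i''}\mathbb E''_\mu\subset F_J\mathbb E$ for all $\mu$, by induction on $i'+i''$. The induction hypothesis covers all $\mu$ except those with $i'\le J_\mu\le J-i''$. If any such $\mu$ exist, there are at most $J-i'-i''+1$ of them. A Lagrange polynomial of degree at most $J-i'-i''$ in (4) separates each one from the others. ∎

For a curve $C$, a line bundle $\mathcal L$, and labels $\alpha_i$ at distinct smooth points $p_i$, define the graded algebra
$$R(\mathcal L;\alpha)=\operatorname{Sym}H^0(C,\mathcal L)^\vee\big/\big(\mathrm{ev}_z^{\,k}\ (z\in C),\ \ \mathrm{ev}_{p_i}^{\alpha_i+1}\big).$$
Its piece $R_j$ is dual to the space of symmetric sections of $\mathcal L^{\boxtimes j}$ that vanish when $k$ variables coincide and when $\alpha_i+1$ variables equal $p_i$. We call these the *vanishing conditions*.

**Lemma 3.** *Let $f$ be the universal curve. For $\mathbb E=\mathbb V(\lambda)$, take $\mathcal L=\omega^2(\sum p_i)$ and $\alpha=\lambda$. For $\mathbb E=\mathbb W^a$, take $\mathcal L=\omega^2(p_1+\sum p_i)$ and $\alpha=(a,\lambda')$. There is a surjection $\operatorname{Sym}(f_*\mathcal L)^\vee\to\mathrm{gr}^F\mathbb E$ on $\overline{\mathcal M}_{g,n}$. Over $\mathcal M_{g,n}$ it factors through $R(\mathcal L;\alpha)$.*

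*Proof.* The associated graded is a cyclic module over the polynomial ring in the symbols of the modes. Modes that act on $v$ by scalars have zero symbol. These include $L_{\ge0}$ at a simple module, $L_{\ge1}$ at a sum of modules, and $L_{\ge-1}$ at an auxiliary vacuum. By (V1), each $L(\xi)$ also has zero symbol. The remaining space of symbols is $R^1f_*(\omega\otimes\mathcal L^{-1})=(f_*\mathcal L)^\vee$.

Under this identification, $T(z)=\sum L_rz^{-r-2}$ becomes the expansion of $\mathrm{ev}_z$ at a marked point, up to sign and a power of $z$. By (V3), the field $:\!T(z)^k\!:$ is a combination of normally ordered products with fewer than $k$ factors. So the Taylor coefficients of $\mathrm{ev}_z^k$ vanish. On a smooth curve, they span the same space as its values.

The relations at the $p_i$ follow from (V3) and, for $\mathbb W^a$, from $\prod_{\mu\ge m-a}(L_0-h_\mu)v=0$. ∎

## 5. The dimension of $R_j$

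In this section $C$ is smooth. For a divisor $H$ on $C$, write $\Sigma H$ for the sum of its $j$ pullbacks to $C^j$. Let $\Delta$ be the sum of the pairwise diagonals.

We use the Gordon basis theorem [FF, FS]. It says that for $0\le\alpha\le m$, the algebra
$$\mathcal P_\alpha=\mathbb C[y_0,y_1,\dots]\big/\big(y_0^{\alpha+1},\ \text{coefficients of }(\textstyle\sum y_iz^i)^k\big)$$
has as a basis the monomials $\prod y_i^{f_i}$ with $f_0\le\alpha$ and $f_i+f_{i+1}\le m$. The degree $s$ part of $\mathcal P_\alpha$ is dual to the space of symmetric power series in $s$ variables that satisfy the vanishing conditions, with label $\alpha$ at the origin.

**Lemma 4.** *Choose rational numbers $\beta_i\in(\alpha_i-1,\alpha_i]$ and put*
$$\Gamma=\tfrac2k\Delta+\sum_i\big(1-\tfrac{\beta_i}k\big)\Sigma p_i.$$
*A symmetric local function on $C^j$ lies in the multiplier ideal $\mathcal J(\Gamma)$ if and only if it satisfies the vanishing conditions.*

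*Proof.* Blowing up, in order of dimension, the loci where a set of variables coincide or all equal some $p_i$ gives a log resolution (see [Te]). So membership in $\mathcal J(\Gamma)$ means vanishing to order

- greater than $(s-1)(s-k)/k$ where $s\ge2$ variables coincide, and
- greater than $s(s-1-\beta_i)/k$ where $s\ge1$ variables equal $p_i$.

The cases $s=k$ and $s=\alpha_i+1$ imply the vanishing conditions.

Conversely, let $w(s)$ be the least weight $\sum if_i$ of a basis monomial of degree $s$ in $\mathcal P_\alpha$. It bounds from below the order of the corresponding symmetric series. We have $w(s)\ge\max(0,s-\alpha)$ for $s\le m$. For $s>m$, removing the $m$ smallest indices and lowering the others by two gives
$$w(s)\ge w(s-m)+2(s-m)+m-\alpha.$$
By induction $w(s)\ge s(s-\alpha)/m$. Since $w(s)\ge0$, also $w(s)\ge s(s-\alpha)/k$. This gives the second requirement. Taking $\alpha=m$ gives the first for $s\ge k$, and the first is vacuous for $s<k$. ∎

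**Proposition 5.** *Let $e\in\{0,1,2\}$ and $\deg\mathcal L=4g-4+n+e$. Put $M_e=m(2g-2+e)+|\alpha|$. For every integer $j$ with $2j<M_e+e$, the dimension of $R_j(\mathcal L;\alpha)$ is the coefficient of $q^{M_e-2j}$ in $\langle m^e,\alpha\rangle_g$. Here $m^e$ denotes $e$ copies of $m$.*

*Proof.* **Step 1: vanishing.** Take $\beta=\alpha$. Numerically,
$$k\big(\Sigma(\mathcal L-K_C)-\Gamma\big)\equiv\big(\Sigma K_C+2j\,\Sigma\mathrm{pt}-2\Delta\big)+(M_e+e-2j)\,\Sigma\mathrm{pt}.$$
The first term is the pullback of twice the theta class of the Jacobian, so the sum is ample. By Nadel vanishing, $\mathcal L^{\boxtimes j}\otimes\mathcal J(\Gamma)$ has no higher cohomology. Neither does its sheaf of invariants $\mathcal I_j(\mathcal L;\alpha)$ on $\operatorname{Sym}^jC$, whose space of sections is $R_j^\vee$ by Lemma 4.

The log resolution exists in families. So in the stated range, $\dim R_j$ is independent of $(C,p_i,\mathcal L)$.

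**Step 2: an upper bound for $e=2$.** Let $\mathcal L=\omega^2(p+p'+\sum p_i)$, with the curve and all points general. We claim that, coefficientwise,
$$\sum_jq^{M_2-2j}\dim R_j\le\langle m,m,\alpha\rangle_g.\tag{5}$$
We induct on $g$ and then on $n$, using upper semicontinuity. If $\mathrm{ev}_z=x+yz+\cdots$ along a branch, the coefficient of $z^{k-c}$ in $\mathrm{ev}_z^k$ gives
$$x^cy^{m-c+1}\in(x^{c+1})\qquad(0\le c\le m).\tag{6}$$

Suppose $g>0$. Degenerate to a general irreducible curve with one node, and let $x$ be evaluation at the node. Apply (6) on both branches. It shows that $(x^c)/(x^{c+1})$, with degrees shifted by $c$, is a quotient of the corresponding algebra of the normalization with labels $(\alpha,m-c,m-c)$. The value of $M_2$ drops by $2c$. So (5) follows from (3).

Suppose $g=0$ and $n\ge2$, with $\alpha_1\le\alpha_2$. Put $\sigma=\alpha_1+\alpha_2$ and let $0\le c\le\alpha_1$. In $\mathbb C[x,y]/(x^{\alpha_1+1},(x+y)^{\alpha_2+1})$, hard Lefschetz says that a power of $y$ maps degree $c-1$ onto degree $\sigma-c+1$. So $x^cy^{\sigma-2c+1}$ is a combination of monomials of the same degree with higher powers of $y$.

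Apply this with $p_1=0$, $p_2=\epsilon$, $x=\mathrm{ev}_0$ and $y=\mathrm{ev}_\epsilon-\mathrm{ev}_0$. Divide by $\epsilon^{\sigma-2c+1}$ and let $\epsilon\to0$. The limiting relations include $x^{\alpha_1+1}=0$ and $x^c(\mathrm{ev}_0')^{\sigma-2c+1}=0$. Together with (6), they show that $(x^c)/(x^{c+1})$ in the limit algebra is a shifted quotient of $R(\mathcal L(-p_1);\gamma_c,\alpha_3,\dots,\alpha_n)$. So (5) follows from (2).

Finally, if $g=0$ and $n=1$, then $R=\mathbb C$ and both sides of (5) equal $q^{\alpha_1}$.

**Step 3: equality for $e=2$.** By Lemma 3, $R$ surjects onto the associated graded of the fibre of $\mathbb V(m,m,\alpha)$. Setting $q=1$ therefore forces equality in (5). With Step 1, this proves the case $e=2$.

**Step 4: lowering $e$.** Write $\alpha=(c,\alpha')$, and let $\iota$ add $cp_1$ to a divisor. Setting $c$ variables equal to $p_1$ gives a sequence
$$0\to\mathcal I_j(\mathcal L;c-1,\alpha')\to\mathcal I_j(\mathcal L;c,\alpha')\to\iota_*\mathcal I_{j-c}(\mathcal L(-p_1);m-c,\alpha')\to0,$$
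in which terms with a negative label or degree are zero.

This sequence is exact. Indeed, on completed stalks, in the variables near $p_1$, it is dual to
$$0\to\mathcal P_{m-c}\to\mathcal P_c\to\mathcal P_{c-1}\to0,$$
where the first map is $u(y_0,y_1,\dots)\mapsto y_0^c\,u(y_1,y_2,\dots)$. This is exact by the Gordon basis theorem.

If the third sheaf is in the range of the proposition for $e-1$, then the first two are in the range for $e$. By Step 1, the sequence is then exact on sections. The first identity in (1) now gives the formula for $e-1$. ∎

## 6. The filtration has constant rank

**Proposition 6.** *The following hold at every stable curve.*

*(a) If $\nu\in\{0,\dots,\ell\}^n$ and $|\nu|$ is odd, then $\mathbb V(\nu)=F_J\mathbb V(\nu)$ for $J=(M(\nu)-1)/2$.*

*(b) $\mathbb W^a=F_J\mathbb W^a$ for $J=\lfloor M^a/2\rfloor$.*

*Proof.* At any given curve, (a) implies (b). Indeed, each summand of $\mathbb W^a$ has a unique label $\rho\in[m-a,m+a+1]$ with $\rho+|\lambda'|$ odd. The bounds given by (a) are distinct and at most $\lfloor M^a/2\rfloor$, so Lemma 2 applies.

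We prove (a) by induction on $d=3g-3+n$. If $d=0$, then $\mathbb V=F_0$ by Lemma 3. If moreover $J<0$, then $|\nu|$ is odd and less than $\ell$, so $\mathbb V=0$ by the fusion rules.

*Singular curves.* At a nonseparating node, the summand with label $\mu$ has bound $J-(m-\mu)$ by induction, and Lemma 2 applies. At a separating node, label the branches by $\rho$ and $\ell-\rho$ so that both sides have odd label sum. The two bounds add up to $J$, and the first determines $\rho$. So Lemma 2 applies again.

*The case $d=1$.* Let $r>0$ be the rank. A boundary fibre is a sum of $r$ lines with distinct $h_\mu$, each spanned by $v$. By (4) it equals $F_{r-1}$. So the sheaf $F_{r-1}$ has generic rank $r$.

By Lemma 3, $\mathrm{gr}^F_j$ is a quotient of the line bundle $\Omega^{-j}$. Hence $\mathrm{gr}^F_j=\Omega^{-j}$ for $0\le j<r$. By (C1), $F_{r-1}$ and $\mathbb V$ have the same degree. Therefore
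$$\mathbb V=F_{r-1},\qquad \mathrm{gr}^F_j=\Omega^{-j}\quad(0\le j<r).\tag{7}$$
Statement (a) at a boundary point forces $r-1\le J$, so (a) holds everywhere.

*The case $d\ge2$.* Let $\mathbb E$ be $\mathbb W^a$, or $\mathbb V(\lambda)$ with $|\lambda|$ odd and all labels at most $m$. Let $J$ be the asserted bound. We already know that the support $Z$ of $\mathbb E/F_J$ misses the boundary.

Over $\mathcal M_{g,n}$, Proposition 5 shows that the $R_j$ with $j\le J$ are vector bundles whose ranks add up to $\operatorname{rk}\mathbb E$. Since $F_J$ has full generic rank, the surjections $R_j\to\mathrm{gr}^F_j$ are isomorphisms. So $F_J$ is locally free, and $Z$ is the zero locus of a determinant. Thus $Z$ is a divisor or is empty. The F-curves lie in the boundary and span the numerical classes of curves [GKM], so no nonzero effective divisor misses the boundary. Hence $Z$ is empty.

For general $\nu$, replacing two entries $\nu_i>m$ by $\ell-\nu_i$ preserves the parity and lowers $J$. So the only case left has one large entry, say $\nu_1=m+1+a$. Then $\mathbb V(\nu)$ is a filtered quotient of $\mathbb W^a$, and $M^a=M(\nu)-1$. ∎

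Counting dimensions with Proposition 5, we obtain
$$\mathrm{gr}^F_j\mathbb W^a=R_j\quad\text{at every smooth curve, for }2j\le M^a.\tag{8}$$

Now define
$$G_j\mathbb V(\lambda)=\begin{cases}F_j\mathbb V(\lambda)&\text{if }2j<M,\\ \mathbb V(\lambda)&\text{if }2j\ge M.\end{cases}$$
Let $r_j(\lambda)$ be the sum of the coefficients of $q^{M-2i}$ in $\langle\lambda\rangle_g$ over all $i\le j$. Put $\Pi_a(x)=\prod_{m-a<\mu\le m}(x-h_\mu)$. We have
$$G_j\mathbb V(m-a,\lambda')\subset F_{j+a}\mathbb W^a.\tag{9}$$
For $2j<M$ this follows from (4) with $\Pi=\Pi_a$. For $2j\ge M$ it follows from Proposition 6(b), because $M^a=M+2a$.

**Proposition 7.** *The sheaf $G_j$ is a subbundle of rank $r_j(\lambda)$. Along a gluing map, $\mathrm{gr}^G_j$ is an iterated extension of graded pieces of the bundles of the partial normalization, or of tensor products of such pieces.*

*Proof.* First let $C$ be smooth and $2j<M$. Lemma 3 and Proposition 5 give $\dim F_j\mathbb V\le r_j$.

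For the reverse inequality put $a=m-\lambda_1$. Multiplying the summands by $\Pi_a(h_\mu)$ maps $F_j\mathbb W^a$ onto $F_j\mathbb V$. On the associated graded of $\mathbb W^a$ this operator is multiplication by $x^a$, where $x=\mathrm{ev}_{p_1}$. Thus (8), Proposition 5 and (1) give
$$\dim F_j\mathbb V\ge\sum_{i\le j}\big(\dim R_{i+a}(\mathcal L;a,\lambda')-\dim R_{i+a}(\mathcal L;a-1,\lambda')\big)=r_j.$$
This proves the rank formula at smooth curves. It also proves Theorem B(3).

At a singular curve we have $\dim G_j\le r_j$ by semicontinuity. We induct on the number of nodes. Factor at a node as $\mathbb V=\bigoplus\mathbb E_\mu$. Give $\mathbb E_\mu$ its filtration $G$, or the tensor product of the two filtrations $G$ if the node is separating.

*Claim.* With $a=m-\mu$, the image of $G_j\mathbb V\cap\bigoplus_{\mu'\le\mu}\mathbb E_{\mu'}$ in $\mathbb E_\mu$ contains $G_{j-a}\mathbb E_\mu$.

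We may assume $2j<M$. If the node is nonseparating, then $\mathbb E_\mu$ has invariant $M-2a$. So $G_{j-a}=F_{j-a}$ there, and the claim follows from (4) with $\Pi=\Pi_a$.

If the node is separating, the invariants of the two sides satisfy $M'+M''=M-2a$. Take $w'\in G_{j'}\mathbb E'_\mu$ and $w''\in G_{j''}\mathbb E''_\mu$ with $j'+j''=j-a$. After exchanging the sides we may assume $2j''<M''$. Then $w''=u''v$ with $u''$ of order $\le j''$. By (9), some operator $u'$ of order $\le j'+a$ gives $w'$ in $\mathbb E'_\mu$ and gives zero in $\mathbb E'_{\mu'}$ for all $\mu'>\mu$. Now (4) proves the claim.

By induction and (3), $\sum_\mu\dim G_{j-m+\mu}\mathbb E_\mu=r_j$. Hence $\dim G_j\mathbb V=r_j$, and all inclusions in the claim are equalities. The partial sums $\bigoplus_{\mu'\le\mu}\mathbb E_{\mu'}$ therefore induce a filtration of $\mathrm{gr}^G_j\mathbb V$ with quotients $\mathrm{gr}^G_{j-m+\mu}\mathbb E_\mu$. ∎

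This proves Theorem B(2). The filtration $G$ commutes with forgetting a vacuum point, since subbundles that agree generically are equal. It remains to identify the top piece, which occurs only when $M$ is even.

**Lemma 8.** *Suppose that $M$ is even and $\lambda_1=0$. Put $J=M/2+m$. Then $\mathrm{gr}^G_{M/2}\mathbb V(\lambda)\cong\mathrm{gr}^F_J\mathbb W^m$ on $\overline{\mathcal M}_{g,n}$.*

*Proof.* The maps $F_j\mathbb W^a\to F_j\mathbb W^{a-1}$ are onto. So (9) gives
$$\dim F_j\mathbb W^m\ge\sum_{a=0}^m r_{j-a}(m-a,\lambda')$$
at every stable curve. By (8), Proposition 5 and (1), equality holds at smooth curves. By semicontinuity it holds everywhere.

Thus $F_{J-1}\mathbb W^m$ is a subbundle that meets $\mathbb V(\lambda)$ exactly in $G_{M/2-1}$. By Proposition 6(b), it surjects onto $\mathbb W^{m-1}=\mathbb W^m/\mathbb V(\lambda)$, and $F_J\mathbb W^m=\mathbb W^m$. The lemma follows. ∎

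**Proof of Corollary C(3).** Here $M\le0$. If $M$ is odd, then $\mathbb V=0$ by Proposition 6(a). If $M$ is even, then $\mathbb V=\mathrm{gr}^G_{M/2}$. Add a vacuum point. By Lemma 8 and (8), the pullback of $\mathbb V$ is the unique locally free quotient of $\operatorname{Sym}^J(f_*\mathcal L)^\vee$ with generic fibre $R_J$, where $J=|\lambda|/2\le m$.

The relations that depend on $k$ have degree $k>J$, so this quotient is independent of $k$. Restricting along a section of the forgetful map gives the result. ∎

## 7. Nefness of the graded pieces

We use two semipositivity theorems.

**(S1)** [PT; HPS, Theorem 21.1] Let $\pi:X\to B$ be a surjection from a smooth projective variety to a smooth curve. Let $\Lambda$ be a divisor and $\Gamma$ an effective $\mathbb Q$-divisor with $\Lambda-\Gamma$ ample. Then $\pi_*\big(\mathcal O(K_{X/B}+\Lambda)\otimes\mathcal J(\Gamma)\big)$ is nef.

**(S2)** [Mo] Let $\rho:Y\to X$ be a surjection of smooth projective varieties of relative dimension one, with connected general fibre. Let $\mathcal N$ be a $\mathbb Q$-divisor of fibre degree zero. For every ample $\mathbb Q$-divisor $H$, the stable base locus of $H-\rho_*(\mathcal N^2)$ contains no point over which $\rho$ is smooth. This is Moriwaki's relative Bogomolov inequality applied to $\mathcal O\oplus\mathcal O(s\mathcal N)$, with $s$ divisible.

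We prove Theorem B(1) by induction on $3g-3+n$. Extensions and tensor products of nef bundles are nef, so Proposition 7 handles curves in the boundary. It remains to treat a generically smooth family $f:S\to B$ as in §2.3. We may replace $B$ by a finite cover.

We may assume $M\ge0$. Indeed, suppose that $M<0$, $\mathbb V\ne0$ and $\lambda\ne0$. Then $g=0$, $|\lambda|$ is even, and $\lambda_i\le|\lambda|/2$ by the fusion rules. Corollary C(3) lets us replace $m$ by $|\lambda|/2$, which gives $M=0$. If $M<0$ and $\lambda=0$, the bundle is trivial.

We use Lemma 1 with $u=m$. Sums over $T$ run over light tails, and $\Phi$ denotes a fibre over $B$.

### Step 1. The two cases

**Case I: the piece $\mathrm{gr}^G_j$ with $2j<M$.** Put $\mathcal L=2K+\sum p_i$ and $\alpha=\beta=\lambda$.

**Case II: the piece $\mathrm{gr}^G_{M/2}$.** A general very ample curve on the contraction $S_0$ from Lemma 1 avoids the images of the light tails and the nodes of the fibres. After base change, it gives a section $p_0$ disjoint from all light tails. Separate $p_0$ from the other sections by blowing up, give it label $0$, and call the new family $S$.

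In a given fibre of the new family, the light tails containing $p_0$, if there are any, are now subchains of a single chain of rational curves. That chain carries only two marked points, $p_0$ and one $p_i$, both on its last component. This property persists under further base change. Put
$$j=M/2+m,\qquad \mathcal L=2K+2p_0+\sum_{i\ge1}p_i,\qquad \alpha=(m,\lambda),\qquad\beta=(m-1+\epsilon,\lambda),$$
with $\epsilon>0$ small and rational.

In both cases, let $E$ be the dual of the graded piece, pulled back to $B$. By Lemma 3 and §6, $E$ is a subbundle of $(f_*\mathcal L)^{\otimes j}$ with general fibre $R_j(\mathcal L;\alpha)^\vee$. We may assume $j\ge1$.

It suffices to prove that $E(b)$ is nef for a point $b\in B$, for every such family. Indeed, a quotient line bundle of $E$ of negative degree would have degree at most $-2$ on a double cover of $B$.

### Step 2. A decomposition on the fibre product

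Let $X^\circ$ be the locus in $S\times_B\cdots\times_BS$ ($j$ factors) that is smooth over $B$. Let $\pi:X\to B$ be a projective resolution of this product that is an isomorphism over $X^\circ$. We use the notation $\Sigma$, $\Delta$ and $\Gamma$ of §5 on $X$, taking closures where needed. The identities in this step are numerical, and hold modulo divisors supported on $X\setminus X^\circ$.

Let $A$ be a $\mathbb Q$-divisor on $S$ of fibre degree $j$. Apply (S2) to a resolution of $S\times_BX$, taking $\mathcal N$ to be the sum of the $j$ tautological sections minus $A$. By adjunction, $\Theta=-\rho_*(\mathcal N^2)$ satisfies
$$\Theta\equiv\Sigma(K+2A)-2\Delta-(A^2)\Phi.$$
For every ample $H$, the stable base locus of $\Theta+H$ is *vertical*, meaning that it lies in finitely many fibres of $\pi$.

A component of a fibre of $X^\circ$ corresponds to a choice of $j$ components of a fibre of $S$. In Case II, call it *good* if, for every light tail $T\ni p_0$, at most $\lambda(T)$ of these $j$ components lie in $T$. In Case I, call every component good.

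We claim that, for a suitable $A$,
$$k\big(\Sigma(\mathcal L-K)-\Gamma\big)\equiv\Theta+\Sigma N'+c\,\Phi+Z,\tag{10}$$
where $N'$ is nef of positive fibre degree, $c>-k$, and $Z$ is a vertical divisor with nonnegative coefficients on the good components.

In Case I, the left side of (10) is $\Sigma(K+N)-2\Delta$. Take
$$A=\tfrac jMN^+,\qquad N'=\big(1-\tfrac{2j}M\big)N^+,\qquad c=A^2\ge0,\qquad Z=\sum_Tw_T\,\Sigma T.$$

In Case II, the left side is $\Sigma\big(K+N+(2m+\epsilon)p_0\big)-2\Delta$. Take
$$A=\tfrac12N^++mp_0+\sum_{T\ni p_0}w_TT.$$
We have $N^+\cdot p_0=-mp_0^2-\sum_{T\ni p_0}w_T$. So Lemma 1 gives
$$A^2=\tfrac14(N^+)^2+\sum_{T\ni p_0}w_T\lambda(T).$$
Let $\Phi_T$ be the fibre over $f(T)$. Then (10) holds with
$$N'=\epsilon\big(p_0-(p_0^2)\Phi\big),\qquad c=\tfrac14(N^+)^2+j\epsilon\,p_0^2,$$
$$Z=\sum_{T\not\ni p_0}w_T\,\Sigma T+\sum_{T\ni p_0}w_T\big(\lambda(T)\Phi_T-\Sigma T\big).$$
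Here $N'$ is nef because $p_0^2\le0$, and $c>-k$ for small $\epsilon$. This proves the claim.

### Step 3. A nef bundle

Put $\Lambda=\Sigma(\mathcal L-K)+\pi^*b+Z'$. Here $Z'$ is a large effective integral divisor, supported on $X\setminus X^\circ$ and on the closures of the components that are not good. By (10), $k(\Lambda-\Gamma)$ is numerically the sum of $\Theta+\Sigma N'+(c+k)\Phi$ and an effective vertical divisor.

The class $\Sigma N'$ is nef, and it is ample on the generic fibre. Choose a small ample class $H$ and $s\gg0$ such that $Q=\Sigma N'-H+s\Phi$ has vertical stable base locus. With $\eta=(c+k)/s\in(0,1)$,
$$\Theta+\Sigma N'+(c+k)\Phi=\big((1-\eta)\Sigma N'+\tfrac\eta2H\big)+\big(\Theta+\tfrac\eta2H\big)+\eta Q.$$
The first term is ample, and the other two have vertical stable base loci.

Taking general members of high multiples of the last two terms, we obtain an effective $\mathbb Q$-divisor $\Gamma'$ with $\Lambda-\Gamma-\Gamma'$ ample. By Bertini's theorem, $\mathcal J(\Gamma+\Gamma')=\mathcal J(\Gamma)$ on the generic fibre. By (S1), the bundle
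$$\mathcal F=\pi_*\big(\mathcal O(K_{X/B}+\Lambda)\otimes\mathcal J(\Gamma+\Gamma')\big)$$
is nef. Its general fibre is $H^0(C^j,\mathcal L^{\boxtimes j}\otimes\mathcal J(\Gamma))$. By Lemma 4, symmetrization defines a generically surjective rational map $\mathcal F\dashrightarrow E(b)$.

### Step 4. The map has no poles

We have $K_{X/B}=\Sigma K$ on $X^\circ$, and the set of good components is invariant under permutations. So the symmetrization of a local section of $\mathcal F$ is regular along all good components.

Suppose that it has a pole, as a section of $E(b)$, at a point $b'\in B$. Its leading coefficient is then a nonzero element
$$\phi\in E|_{b'}\subset H^0(S_{b'},\mathcal L)^{\otimes j}$$
that vanishes on every good component. This is impossible if all components over $b'$ are good.

Otherwise we are in Case II. Let $T$ be the largest light tail containing $p_0$ in this fibre. It is a chain whose last component carries $p_0$ and one $p_i$. The degree of $\mathcal L$ is $1$ on that component and $0$ on the other components of $T$. So a section of $\mathcal L$ that vanishes outside $T$ and at $p_i$ is zero. Equivalently, the evaluations at $p_i$ and at smooth points outside $T$ span $H^0(S_{b'},\mathcal L)^\vee$.

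Therefore $\phi$ is nonzero at some $j$-tuple of such points. Sections of $E$ vanish when $\lambda_i+1$ variables equal $p_i$, since they do so generically. So at most $\lambda_i$ entries of this tuple lie in $T$. The tuple then lies on a good component, a contradiction.

Thus $\mathcal F\to E(b)$ is a generically surjective morphism from a nef bundle on a curve, and $E(b)$ is nef. This proves Theorem B(1). Finally, $\mathbb V(\lambda)^\vee$ is an iterated extension of nef bundles, so it is nef. ∎

**Proof of Corollary C(1) and C(2).** If $M\ge3$ and the labels are nonzero, then $R$ has no linear relations, so $(\mathrm{gr}^G_1)^\vee=\Omega$. Hence $D(\lambda)-c_1(\Omega)$ is the sum of the nef classes $c_1((\mathrm{gr}^G_j)^\vee)$ with $j\ne1$.

For part 2, the filtration (7) splits, because $H^1(\Omega^{\otimes i})=0$ for $i>0$ on $\overline{\mathcal M}_{0,4}=\mathbb P^1$ and on $\overline{\mathcal M}_{1,1}=\mathbb P(4,6)$. ∎

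The bound in Corollary C(1) is attained. For $k=2$ we have $\langle1\rangle_2=q^3+4q$. So on $\overline{\mathcal M}_{2,1}$ the bundle of conformal blocks is an extension of $\mathcal O$ by $\Omega$, and $D=c_1(\Omega)$.
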